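# Kleene Iteration without Coproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Uustalu introduced Kleene-iteration categories with tests (KiCTs), described the free one, and asked whether the coproducts in their axiomatization can be dispensed with. We determine when finitely many laws suffice for this. For tame programs they do: we give a finite quasi-equational system, valid in every KiCT, whose free model consists of the rational guarded series over $\{0,1,\infty\}$. The completeness theorems for Kleene algebra, with and without tests, are the special case $1^*=1$. Once a single non-tame program is admitted, no finite set of first-order laws valid in all KiCTs is complete. We also refute the conjecture of Goncharov and Uustalu on may-diverge Kleene algebras, and prove an amended form of their free-model theorem.

## 1 Introduction

Completeness proofs for iteration usually pass from single programs to systems of programs, that is, to matrices. In Kleene algebra this step is free, because Kozen's axioms are inherited by matrices [11]. The situation changes if one wants to observe divergence, and so gives up $1^*=1$, or to admit exceptions and branching time, and so gives up $p0=0$ and $p(q+r)=pq+pr$.

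The *Kleene-iteration categories (with tests)*, or KiC(T)s, of Goncharov and Uustalu [8] accommodate these features. They rest on three laws:

$$p^*=1+pp^* \tag{Fix}$$

$$(p+q)^*=p^*(qp^*)^* \tag{Sum}$$

$$up=qu\ \Longrightarrow\ up^*=q^*u \tag{Uni}$$

Here $u$ ranges over a designated class of *tame* programs. Systems are supplied by requiring binary coproducts. The main theorem of [8] describes the free KiCT as a category of rational trees. Its authors leave open the problem of finding a notion without coproducts that is complete for the same model.

For the case where all programs are tame they propose a candidate, *may-diverge Kleene algebras*: idempotent semirings satisfying the three laws above. They conjecture that every such algebra embeds in a KiC in which all morphisms are tame. The free algebra would then consist of rational series over $\{0,1,\infty\}$.

We prove the following.

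- **Tame programs need no coproducts** (Theorem 7). It suffices to add two laws to may-diverge Kleene algebras, with or without tests:

$$rp\le qr\ \Longrightarrow\ rp^*\le q^*r \tag{Lax}$$

$$p^*=(pp)^*(1+p) \tag{Par}$$

  Both hold for the tame programs of every KiC. The resulting system proves every identity between tame programs that is valid in KiCTs.
- **This is as far as finitely many laws go** (Theorem 19). No finite set of first-order sentences that holds in every endomorphism algebra of a KiCT entails all valid identities in one non-tame variable.
- **The conjecture is false**, both for the embedding and for the free algebra (Theorem 17). Moreover, no finite set of first-order axioms characterizes the embeddable algebras (Theorem 18).

From the first result we also derive the description of the free KiCT (Theorem 14). It differs from the statement in [8] in two necessary respects (Remark 15).

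Our axioms are not inherited by matrices, so Kozen's method is unavailable. We replace it with a closure theorem for iteration graded by a finite semigroup (Theorem 9), which applies (Lax) and (Par) to scalars only.

**Related work.** Krob [13] axiomatized regular languages using Conway's infinite family of group identities [5]. Bloom and Ésik [2] and Ésik and Kuich [6] extended this to rational series. The finite systems for series in [6, 7] use either unique or least fixpoints. The unique fixpoint rule fails in the KiC of relations, and the least fixpoint rule forces $1^*=1$ in an idempotent semiring. When uniformity is available for all matrices, completeness for test-free series follows from the simulation technique of [6]. What is new in Theorem 7 is that two scalar laws suffice.

The law (Lax) is a familiar consequence of Kozen's axioms, and lax uniformity also occurs in the deterministic setting of Cockett and Lemay [4]. The law (Par) is Conway's identity for the group of order two. Finite monoids are used in the completeness arguments of Boffa [3], Krob [13] and Kappé [10]. Theorem 9 is in the spirit of Simon's factorization forests [16], and its proof borrows the idea of the Jacobson radical. Theorem 19 adapts Conway's models over cyclic groups [5] and identities of the kind used by Sewell [15]. Their results concern equational axioms, while ours concerns arbitrary first-order ones.

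**Plan of the paper.** Section 2 fixes notation. Section 3 introduces the algebras and states the completeness theorem. Section 4 proves the closure theorem, from which Section 5 obtains the free models. Section 6 contains the negative results, and Section 7 concludes. Proofs omitted from the main text are given in the appendix.

## 2 Notations and Conventions

Composition is diagrammatic and written by juxtaposition. We put $p^+=pp^*$ and write $p\le q$ for $p+q=q$. Coproduct injections are $\mathsf{in}_i$, copairing is $[p,q]$, and $nX$ is a chosen $n$-fold coproduct of $X$, for $n\ge1$.

**Definition 1 (KiC(T) [8]).** A *KiC* is a category $\mathbf C$ with selected binary coproducts and the following structure.

1. The hom-sets are join-semilattices with bottom $0$, and $0p=0$, $(q+r)p=qp+rp$.
2. A wide subcategory $\bar{\mathbf C}$ of *tame* morphisms contains the injections and is closed under copairing. Every tame $u$ satisfies $u0=0$ and $u(p+q)=up+uq$.
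3. An operator $(-)^*$ on endomorphisms satisfies (Fix), (Sum), and (Uni) for tame $u$.

A *KiCT* also has, on each object, a Boolean algebra of tame endomorphisms called *tests*, with join $+$, meet composition, and bounds $0,1$. Functors preserve all this structure.

**Throughout, we also require the tame morphisms to contain $0$ and to be closed under $+$ and $(-)^*$.** This is automatic if all morphisms are tame. Remark 15 explains why it is needed in general.

From (Uni) we obtain, for tame $u$,

$$u(qu)^*=(uq)^*u,\qquad (p\oplus q)^*=p^*\oplus q^*. \tag{1}$$

**Conway semirings.** A *Conway semiring* is a semiring with a star satisfying (Sum) and

$$(pq)^*=1+p(qp)^*q. \tag{Prod}$$

We use the following standard facts [1, 5]. Conway semirings satisfy (Fix), $p^*=1+p^*p$, $(p+q)^*=(p^*q)^*p^*$ and (1). The star extends uniquely to square matrices so that (Sum) and (Prod) hold for all matrices of matching shapes. This extension commutes with renaming of indices. It is given by the usual block formula, or equivalently by state elimination: for $A$ indexed by $0,\dots,n-1$, we have $A^+=A^{(n)}$, where

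$$A^{(0)}=A,\qquad A^{(k+1)}_{ij}=A^{(k)}_{ij}+A^{(k)}_{ik}\big(A^{(k)}_{kk}\big)^*A^{(k)}_{kj}. \tag{2}$$

In a KiC, the tame morphisms $nX\to kX$ are the $n\times k$ matrices over $\bar{\mathbf C}(X,X)$. They satisfy (Prod) by (Fix) and (1), so their star is the matrix star.

**Lemma 2.** *In an idempotent Conway semiring, star is monotone and $(p^+)^*=p^*=p^*p^*$. For every square matrix $B$,*

$$B^+_{ik}B^+_{kj}\le B^+_{ij},\qquad B^+_{ik}(B^+_{kk})^*\le B^+_{ik}.$$

*Proof.* Monotonicity follows from $(p+q)^*=p^*(qp^*)^*\ge p^*$. Next, $p^*=(p+p)^*=p^*(p^+)^*$. Hence $(p^+)^*=1+pp^*(p^+)^*=p^*$, and so $p^*p^*=p^*$.

The same holds for matrices, giving $B^+B^+\le B^+B^*=B^+$. Let $D$ have $B^+_{kk}$ at position $(k,k)$ and zeros elsewhere. Then $D^*\le(B^+)^*=B^*$, so $(B^+_{kk})^*\le B^*_{kk}$. Both inequalities follow. ∎

## 3 Kleene-Iteration Algebras

**Definition 3 (KiA(T)).** A *may-diverge Kleene algebra* [8] is an idempotent semiring with a star satisfying (Fix), (Sum), and (Uni) for all $u$. It is a *Kleene-iteration algebra (KiA)* if it also satisfies (Lax) and (Par). A *KiAT* is a KiA with a Boolean algebra of tests, as in Definition 1.

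Every may-diverge Kleene algebra is a Conway semiring, by (Fix) and (1). We write $\infty$ for $1^*$.

**Lemma 4.** *In a may-diverge Kleene algebra, $\infty$ is central, $\infty\infty=\infty^*=\infty$, and $(\infty p)^+=\infty p^+$.*

*Proof.* Applying (Uni) to $p1=1p$ gives centrality. The next two equations are Lemma 2 for $p=1$. Applying (Uni) to $\infty(\infty p)=p\infty$ gives $\infty(\infty p)^*=p^*\infty$. Multiply this by $p$ on the left. ∎

**Proposition 5 (Soundness).** *In a KiC, (Lax) and (Par) hold for all tame matrices of matching shapes. In particular, $\bar{\mathbf C}(X,X)$ is a KiAT for every object $X$ of a KiCT.*

*Proof.* Let $rp\le qr$, and put

$$V=\begin{pmatrix}1&r\end{pmatrix},\qquad N=\begin{pmatrix}q&qr\\0&p\end{pmatrix}.$$

Then $VN=qV$, so $VN^*=q^*V$. The second components give $q^*qrp^*+rp^*=q^*r$, which proves (Lax).

For (Par), let $C=\begin{pmatrix}0&p\\p&0\end{pmatrix}$ and $\nabla=\begin{pmatrix}1\\1\end{pmatrix}$. Then $\nabla p=C\nabla$, so $\nabla p^*=C^*\nabla$. The first row of $C^*$ is $\big((pp)^*,\ (pp)^*p\big)$. ∎

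Thus the two new laws only need uniformity on $X$ and $X\oplus X$.

**Example 6 (Guarded series).** Let $Q=\{0<1<\infty\}$, with join as sum, $1$ as unit, $0$ absorbing and $\infty\infty=\infty$. A sum with infinitely many non-zero summands is defined to be $\infty$. This makes $Q$ a complete semiring [8], and so the $Q$-valued series over any alphabet form one too. With $p^*=\sum_n p^n$, matrices of series form a KiC in which all morphisms are tame.

Fix a set $\Gamma$ of letters and a finite set $\Theta$ of test symbols. *Terms* are built from letters and Boolean expressions over $\Theta$ by $0,1,+$, product and star. Let $\mathrm{At}$ be the set of truth assignments to $\Theta$, called *atoms*. To a term $t$ we assign an $\mathrm{At}\times\mathrm{At}$ matrix $\hat t$ of test-free terms over the alphabet $\mathrm{At}\times\Gamma\times\mathrm{At}$:

- for $a\in\Gamma$, let $\hat a_{\xi\zeta}=(\xi,a,\zeta)$;
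- for a test $b$, let $\hat b$ be the diagonal matrix of its truth values;
- the operations are interpreted as matrix operations.

Let $[\![t]\!]$ be the matrix of series denoted by $\hat t$. It assigns an element of $Q$ to every guarded string $\xi_0a_1\xi_1\cdots a_k\xi_k$. The *rational guarded series* $[\![t]\!]$ form a KiAT $K$. The matrices over $K$ form a KiCT in which all morphisms are tame.

**Theorem 7 (Completeness).** *For terms $s,t$ the following are equivalent:*

1. *$s=t$ holds in every KiAT;*
2. *$s=t$ holds in every KiCT, with letters interpreted as tame endomorphisms;*
3. *$[\![s]\!]=[\![t]\!]$.*

*Hence $K$ is the free KiAT on $\Gamma$ and $\Theta$.*

Proposition 5 and Example 6 give $1\Rightarrow2\Rightarrow3$. The remaining implication is proved in Section 5.

## 4 Iteration Graded by a Finite Semigroup

**Definition 8 (Grading).** A *grading* of a KiA $S$ by a finite semigroup $M$ is a family of subsets $E_m\subseteq S$, for $m\in M$, such that:

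1. each $E_m$ contains $0$, is downward closed, and is closed under $+$;
2. $E_mE_n\subseteq E_{mn}$;
3. if $mm=m$ and $x\in E_m$, then $x^+\in E_m$.

For $N\subseteq M$, let $E_N$ be the set of elements below a sum $\sum_{m\in N}x_m$ with $x_m\in E_m$.

Clause 3 only concerns homogeneous elements of idempotent degree. The next theorem extends it to mixtures of degrees.

**Theorem 9.** *For every grading, $x\in E_M$ implies $x^+\in E_M$.*

*Proof.* We use induction on $|M|$, for all gradings at once. The empty semigroup is trivial.

Let $T$ be the set of elements below $1+y$ for some $y\in E_M$. It is a downward closed subsemiring, and $E_M$ absorbs multiplication by $T$ on either side. Call $x\in T$ *good* if $x^*\in T$. It suffices to show that every element of $E_M$ is good. For $x,y\in T$ we have:

- (G1) if $x\le y$ and $y$ is good, then $x$ is good, by monotonicity;
- (G2) $xy$ is good iff $yx$ is good, by (Prod);
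- (G3) if $x$ and $yx^*$ are good, then $x+y$ is good, by (Sum);
- (G4) if $xx$ is good, then $x$ is good, by (Par);
- (G5) every element of $E_N$ is good if $N$ is a proper subsemigroup, by induction.

Call $x\in T$ *radical* if $xt$ is good for all $t\in T$. By (G3), a sum of radical elements is radical, and the sum of a good element and a radical element is good.

*Case 1: $M$ is not a group.* Let $G=\{m\mid mM=M=Mm\}$. This is a finite cancellative subsemigroup, so it is empty or a group. Hence $G\ne M$.

Let $m\notin G$, $x\in E_m$ and $t\in T$. If $mM\ne M$, then $(xt)^2=x(txt)\in E_{mM}$, so $xt$ is good by (G5) and (G4). If $Mm\ne M$, then $(tx)^2\in E_{Mm}$, so $tx$ is good, and so is $xt$ by (G2). Thus $x$ is radical.

Every element of $E_M$ is therefore below the sum of an element of $E_G$, which is good, and a radical element. So it is good.

*Case 2: $M$ is a group.* We must show that $\sum_gx_g$ is good, where $x_g\in E_g$. Consider the $M\times M$ matrix $C_{hk}=x_{h^{-1}k}$ and put $e_g=C^+_{1g}$. Invariance under renaming gives $C^+_{hk}=e_{h^{-1}k}$. By Lemma 2,

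$$x_g\le e_g,\qquad e_ge_h\le e_{gh},\qquad e_1^+\le e_1.$$

The recurrence (2) only applies star to elements of $E_1$, and so it shows $e_g\in E_g$. We may therefore replace $E_g$ by $\{x\mid x\le e_g\}$, which is a smaller grading that still contains $x_g$. Now $T=\{x\mid x\le u\}$, where $u=1+\sum_ge_g=uu$. An element $x$ is radical iff $xu$ is good.

**Claim.** Let $P\subseteq M$ be non-empty. If $x\le e_g$ for some $g$, and $x\le e_ku$ for all $k\in P$, then $x$ is radical.

We argue by downward induction on $|P|$. If $P=M$, then $x\le e_1u$, and $e_hx\le e_he_{h^{-1}}u\le e_1u$ for all $h$. Thus $u(xu)\le e_1u$. By (Lax), $u(xu)^*\le e_1^*u\le u$, so $xu$ is good.

If $P\ne M$, then $H=\{h\mid hP=P\}$ is a proper subgroup. Put $y_g=x(1+e_1)$, and $y_h=xe_{g^{-1}h}$ for $h\ne g$. Then $y_h\le e_h$ and $xu=y+z$, where

$$y=\sum_{h\in H}y_h,\qquad z=\sum_{h\notin H}y_h.$$

By (G5), $y$ is good. For $h\notin H$ and $k\in P$ we have

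$$y_hx\le e_{hg},\qquad y_hx\le xu\le e_ku,\qquad y_hx\le e_he_ku\le e_{hk}u.$$

Since $P\cup hP$ is strictly larger than $P$, the element $y_hx$ is radical. Hence so is $zx$, and $zxu$ is good.

From $y,z\le xu$ and $y^*\le u$ we get $y^*zy^*=zy^*+yy^*zy^*\le xu$. Thus $(zy^*)^2\le zxu$. So $zy^*$ is good by (G1) and (G4), and $xu=y+z$ is good by (G3). This proves the claim.

Taking $x=e_g$ and $P=\{g\}$ shows that every $e_g$ is radical. Therefore $\sum_ge_g$ is good, and so is $\sum_gx_g$. ∎

## 5 Free Models and Completeness

### 5.1 Presentations

Let $L$ be a KiA, which will be $Q$ or $K$. Let $\Sigma$ be a set of symbols with arities at least $1$. A *presentation* is a triple $(\alpha,s,\beta)$, where $s$ is a finite formal sum

$$s=A+\sum_{i<m}\rho_if_i\gamma_i,$$

the $f_i$ are in $\Sigma$, and $\alpha,\beta,A,\rho_i,\gamma_i$ are matrices over $L$ of matching shapes.

Suppose given a KiC $\mathbf C$, a homomorphism $L\to\bar{\mathbf C}(X,X)$, and a morphism $X\to nX$ for each $n$-ary symbol. Then the presentation *denotes* $\alpha s^*\beta$. We also allow the category of matrices over a KiA in place of $\mathbf C$. The following is the usual Kleene construction (cf. [1]).

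**Lemma 10.** *Matrices over $L$ and symbols of $\Sigma$ have presentations. There are operations on presentations that realize copairing, sum, composition and star, and one that removes the summand $A$ without changing the denotation. None of these constructions depends on the interpretation.*

### 5.2 Tame Programs

For a test-free term, we let $[\![t]\!]$ denote its ordinary series over its letters.

**Lemma 11.** *If $s,t$ are test-free and $[\![s]\!]\le[\![t]\!]$, then $s\le t$ in every KiA $S$.*

*Proof.* By Lemmas 10 and 4, there are an $n$ and matrices $\alpha,\mu(a),\beta$ over $Q$ such that $t=\alpha B^*\beta$ in every KiA, where $B=\sum_a\mu(a)a$ has size $n\times n$. Extend $\mu$ multiplicatively to words. Then $[\![t]\!](w)=\alpha\mu(w)\beta$.

*A grading.* For $m\in Q^{n\times n}$ let

$$Y_m=\{y\in S\mid m_{ij}\,y\le B^+_{ij}\text{ for all }i,j\}.$$

This set contains $0$ and is closed under $+$. We have $a\in Y_{\mu(a)}$, and $Y_mY_{m'}\subseteq Y_{mm'}$ by Lemma 2.

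Let $mm=m$, $y\in Y_m$ and $m_{ij}\ne0$. The value $m_{ij}=(m^{n+2})_{ij}$ is attained along a path that repeats an interior index $k$. Hence $m_{kk}\ne0$ and $m_{ij}\le m_{ik}m_{kk}m_{kj}\le m_{ik}m_{kj}$. In particular $y\le B^+_{kk}$, and

$$m_{ij}\,yy^*y\le B^+_{ik}(B^+_{kk})^*B^+_{kj}\le B^+_{ij}.$$

So $y^+=y+yy^*y\in Y_m$. By Lemma 4, the sets

$$E_{(m,c)}=\{x\mid x\le cy\text{ for some }y\in Y_m\}$$

form a grading by the multiplicative semigroup $Q^{n\times n}\times\{1,\infty\}$.

*Proper terms.* Call a term *proper* if it is built from $0$ and letters by sum, product, $(-)^+$ and multiplication by $\infty$. Every term equals, in all KiAs, $c+r$ with $c\in Q$ and $r$ proper. This follows by induction. For star, use $r^*=1+r^+$ and, for $c\ne0$, the equation $(c+r)^*=\infty(r\infty)^*=\infty+\infty r^+$.

For proper $r$ put

$$\tau(r)=\{(\mu(w),c)\mid w\text{ a non-empty word},\ c\in\{1,\infty\},\ c\le[\![r]\!](w)\}.$$

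We show $r\in E_{\tau(r)}$ by induction on $r$.

- The cases of $0$, letters and sums are immediate.
- For products, use $\tau(r)\tau(r')\subseteq\tau(rr')$.
- For $\infty r$, note that $(m,c)\in\tau(r)$ implies $(m,\infty)\in\tau(\infty r)$.
- The set $\tau(r^+)$ is a subsemigroup containing $\tau(r)$. Theorem 9, applied to it, gives $r^+\in E_{\tau(r^+)}$.

*Comparison.* Write $s=c_0+r$ with $r$ proper. Evaluating the series at the empty word gives $c_0\le\alpha\beta\le t$. If $(m,c)\in\tau(r)$, then $c\le\alpha m\beta$ by hypothesis. For $y\in Y_m$ this yields

$$cy\le\sum_{i,j}\alpha_i(m_{ij}y)\beta_j\le\alpha B^+\beta\le t.$$

Since $r\in E_{\tau(r)}$, we obtain $r\le t$. ∎

Theorem 7 follows by eliminating tests in the manner of Kozen and Smith [12]; see Appendix II.

**Corollary 12 ([11, 12]).** *Terms with the same language of guarded strings are equal in every Kleene algebra with tests.*

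*Proof.* Such terms satisfy $[\![\infty s]\!]=[\![\infty t]\!]$, and a Kleene algebra with tests is a KiAT in which $\infty=1$. ∎

### 5.3 Rational Trees

We now add the non-tame symbols $\Sigma$, following the approach of [8]. A *tree* over a set $Y$ is an element of the final coalgebra $\nu Z.\,K^{(Y+\Sigma Z)}$, where $K^{(-)}$ forms finite $K$-linear combinations. Thus a tree is a linear combination of distinct *exits* $y\in Y$ and *nodes* $f(t_1,\dots,t_n)$, whose arguments are again trees. A tree is *rational* if only finitely many nodes occur in it, counting all depths.

Let $\mathbf T$ have the positive integers as objects, and $n$-tuples of trees over $\{0,\dots,k-1\}$ as morphisms $n\to k$. Composition is substitution. Every morphism is uniquely of the form $A+G$, where $A$ is a matrix over $K$ and $G$ is *guarded*, meaning that it has no exits at top level. By [17], $\mathbf T$ is a category, and $z=r+Gz$ has exactly one solution for all $r$ and guarded $G$.

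Define $(A+G)^*$ as the solution of $z=A^*(1+Gz)$. The tame morphisms are the matrices over $K$. The tests are those of $K$ on the object $1$, and $\{0,1\}$ on the other objects.

**Proposition 13.** *$\mathbf T$ is a KiCT.*

**Theorem 14.** *The tuples of rational trees form a sub-KiCT $\mathfrak F$ of $\mathbf T$, which is free on $(\Sigma,\Gamma,\Theta)$. That is, every interpretation of the symbols at an object $X$ of a KiCT, with $\Gamma$ tame and $\Theta$ tests, extends to a unique functor from $\mathfrak F$ that sends $n$, with its injections, to $nX$.*

**Remark 15.** The statement in [8, Section 7] needs two amendments.

First, rationality is formally defined there as having finitely many derivatives, where a derivative sums the subtrees below a given symbol. The tree $t=\sum_{n\ge1}f^n(x)$ has only the derivatives $t$ and $x+t$. But it has infinitely many nodes, so it is not generated by the signature and cannot belong to the free model. Our definition agrees with the informal description in [8].

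Second, [8] does not require tame morphisms to be closed under $+$ and star. Without this requirement, $\mathfrak F$ remains a KiCT when its tame morphisms are cut down to those generated from $\Gamma$, tests and injections by composition and copairing. No functor from the original $\mathfrak F$ to this KiCT preserves tameness of $1^*$, so freeness would fail.

## 6 Limits of Finite Axiomatizations

### 6.1 Flagged Semirings

All our countermodels come from one construction. Let $\mathcal M$ be a monoid, and let $W\subseteq\mathcal M$ satisfy $xy\in W\iff yx\in W$. Call $L\subseteq\mathcal M$ *divergent* if $L^+$ meets $W$. Let $H$ be a Kleene algebra that is a quotient of the Kleene algebra of subsets of $\mathcal M$. Assume that the quotient separates $\emptyset$ from all other sets, and divergent sets from non-divergent ones.

The *flagged semiring* consists of $0$ and the pairs $(L,\varphi)$ with $0\ne L\in H$ and $\varphi\in\{0,1\}$. Sums and products of pairs act on first components and take the maximum of the flags. The element $0$ is neutral for sums and absorbing for products. The unit is unflagged, and $0^*=1$. Finally, $(L,\varphi)^*$ has first component $L^*$, and is flagged iff $\varphi=1$ or $L$ is divergent.

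In a matrix over this semiring, a *path* follows non-zero entries. It *carries* the elements of the product of their first components, for some fixed choice of representatives. A state is *divergent* if some non-empty closed path at it carries an element of $W$.

Given $UA=BU$ and indices $s,t$, an *$A$-route* from $s$ to $t$ is a non-zero entry of $U$ followed by a path in $A$. A *$B$-route* is a path in $B$ followed by a non-zero entry of $U$.

**Lemma 16.** *A flagged semiring is an idempotent Conway semiring, and the following hold.*

1. *$A^*_{st}$ is flagged iff some path from $s$ to $t$ has a flagged entry or visits a divergent state.*
2. *Let $UA=BU$. Suppose that, for all $s,t$, some $A$-route visits a divergent state iff some $B$-route does. Then $UA^*=B^*U$.*

### 6.2 May-Diverge Kleene Algebras

Call a may-diverge Kleene algebra *embeddable* if it embeds in $\bar{\mathbf C}(X,X)$ for some KiC $\mathbf C$.

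**Theorem 17.** *Some may-diverge Kleene algebra satisfies (Lax) but not (Par). It is not embeddable. On any non-empty set of generators, the free may-diverge Kleene algebra is not isomorphic to the algebra of rational series over $Q$.*

*Proof.* Take $\mathcal M=(\mathbb N,+)$ and $W=\{0,1\}$, and identify sets with the same minimum. The non-zero elements are then pairs $(d,\varphi)$ with $d\in\mathbb N$. Sum takes the minimum of the numbers, and product adds them. The element $(d,\varphi)^*$ has number $0$, and is flagged iff $\varphi=1$ or $d\le1$.

We verify (Lax). Let $rp\le qr$. The cases $r=0$ and $p=0$ are trivial. Otherwise $q\ne0$ and $d_q\le d_p$, and if $p$ is flagged then so is $q$ or $r$. Hence $q^*r$ is flagged whenever $rp^*$ is. Both have number $d_r$, so $rp^*\le q^*r$. The semiring is commutative, so (Uni) follows by applying (Lax) in both directions.

For $a=(1,0)$ we have $a^*=(0,1)$, whereas $(aa)^*(1+a)=(0,0)$. By Proposition 5, (Par) holds in all embeddable algebras, including algebras of series. Both conclusions follow. ∎

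Theorem 7 recovers the conjectured free model by adding two laws. The embedding cannot be recovered in this way.

**Theorem 18.** *Every first-order sentence that is true in all embeddable algebras is also true in some KiA that is not embeddable.*

The proof, in Appendix VI, constructs KiAs that satisfy (Uni) for matrices up to any prescribed size, but not for all matrices.

### 6.3 Non-Tame Programs

View $\mathbf C(X,X)$ as a structure with operations $0,1,+,\cdot,{}^*$ and predicates for tame morphisms and tests. A notion of KiCT without coproducts should at least cover these one-object categories. If the notion has finitely many first-order axioms, then so does the class of its one-object instances. The next theorem shows that no such notion is complete.

**Theorem 19.** *The identities*

$$(f^n)^*\,0=f^*\,0\qquad(n\ge1) \tag{3}$$

*hold for all endomorphisms $f$ in all KiCTs. Let $\Phi$ be a finite set of first-order sentences true in $\mathbf C(X,X)$ for all KiCTs $\mathbf C$ and objects $X$. Then, for every sufficiently large prime $n$, $\Phi$ does not entail (3).*

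*Proof.* In $\mathfrak F$, both sides of (3) solve the guarded equation $z=f^nz$. So (3) holds in every KiCT by Theorem 14.

Let $n$ be prime. Take the flagged semiring with $\mathcal M=\mathbb Z/n$, with $W$ the set of non-zero residues, and with no identifications. In it, (Uni) holds for every matrix $U$ with entries $0,1$ and fewer than $n$ rows and columns (Appendix VII).

Define a category $\mathbf C_n$ on the positive integers. A morphism is a pair $(A,v)$ of a matrix and a column over this semiring, of equal height. Sums are componentwise, and

$$(A,v)(B,w)=(AB,\ v+Aw),\qquad (A,v)^*=(A^*,\ A^*v).$$

The tame morphisms are the pairs $(U,0)$ where $U$ has entries $0,1$, and the tests are the diagonal ones. They are closed under star by Lemma 16.

The laws not involving star are immediate, and so is (Fix). The law (Sum) reduces to the matrix identity $A^*+(A+B)^*BA^*=(A+B)^*$. The premise of (Uni) reads $UA=BU$ and $Uv=w$. On objects smaller than $n$ it gives $UA^*=B^*U$, and hence $UA^*v=B^*w$. So $\mathbf C_n$ satisfies all KiCT axioms, except that (Uni) is only guaranteed on objects smaller than $n$.

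Let $g=(\{1\},0)$ in the flagged semiring, and let $f=(g,1)\colon1\to1$. Since $g^n=1$ and $1^*=1$,

$$f^*0=(0,\ g^*),\qquad (f^n)^*0=(0,\ 1+g+\dots+g^{n-1}).$$

The element $g^*$ is flagged and the sum is not. So (3) fails in $\mathbf C_n(1,1)$.

Suppose $\Phi$ failed in $\mathbf C_n(1,1)$ for infinitely many primes $n$. Form a non-principal ultraproduct of these categories, one hom-set at a time. Each KiCT axiom, at fixed objects, is a first-order sentence that holds for almost all $n$. By Łoś's theorem, the ultraproduct is a KiCT whose endomorphisms of $1$ violate $\Phi$. This is a contradiction. ∎

The categories $\mathbf C_n$ satisfy $1^*=1$ and $p(q+r)=pq+pr$. The obstruction therefore arises from exceptions alone, without divergence or branching time. The same argument applies when $\Phi$ may refer to $X,2X,\dots,NX$ for a fixed $N$.

## 7 Conclusions and Further Work

A finite, sound and complete axiomatization of KiCT identities without coproducts exists for tame programs with tests, and ceases to exist when one non-tame program is added. In terms of uniformity, two copies of an object suffice in the first case, and no bounded number suffices in the second.

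Two questions remain open. Theorem 17 shows that (Par) does not follow from the other axioms, but we do not know whether (Lax) can be omitted from Theorem 7. Also, Theorem 19 concerns laws valid in all KiCTs. It does not exclude a finite system whose rules hold in the tree model but fail in some KiCTs. Milner's system for bisimilarity [14], proved complete by Grabmayer [9], uses such a rule.

## Appendix: Proof Details

### I. Proof of Lemma 10

The formal sums $s$ are closed under $+$, under $\oplus$, and under multiplication by matrices over $L$ on either side. We use only the star-free laws, (Fix), (Sum) and (1), which hold in both settings.

A matrix $u$ equals $u\,0^*\,1$. For any morphism $p$, put $Z=[p\,\mathsf{in}_1,0]$. By (Fix), $\mathsf{in}_1Z^*=\mathsf{in}_1$ and $\mathsf{in}_0Z^*=\mathsf{in}_0+p\,\mathsf{in}_1$. Hence

$$\mathsf{in}_0\,[p\,\mathsf{in}_1,0]^*\,[0,1]=p. \tag{4}$$

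Taking $p=f$ presents the symbol $f$.

Now let $t=\alpha s^*\beta$ and $t'=\alpha's'^*\beta'$. Copairing and sum are given by

$$[t,t']=(\alpha\oplus\alpha')(s\oplus s')^*[\beta,\beta'],\qquad t+t'=(\mathsf{in}_0+\mathsf{in}_1)[t,t'].$$

For composition, (Sum), (1) and (4) give

$$\alpha\,\mathsf{in}_0\big((s\oplus s')+[\beta\alpha'\mathsf{in}_1,0]\big)^*[0,\beta']=\alpha s^*\,\mathsf{in}_0\,[\beta\alpha's'^*\mathsf{in}_1,0]^*[0,\beta']=tt'.$$

For star,

$$t^*=1+\alpha s^*\beta(\alpha s^*\beta)^*=1+\alpha s^*(\beta\alpha s^*)^*\beta=1+\alpha(s+\beta\alpha)^*\beta.$$

Finally, $(A+G)^*=A^*(GA^*)^*=(A^*G)^*A^*$ removes the summand $A$. ∎

### II. Proof of Theorem 7

Fix an interpretation in a KiAT $S$, and identify each atom with its product of literals. Let $\iota$ be the column and $\kappa$ the row of all atoms. Then $\kappa\iota=1$, and $d=\iota\kappa$ is the diagonal matrix of atoms. Let $\bar d$ be the diagonal matrix of their complements. Interpret the letter $(\xi,a,\zeta)$ as $\xi a\zeta$. We claim that

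$$\iota\,t\,\kappa=d\,\hat t=\hat t\,d.$$

This is clear for letters, tests and constants, and it is preserved by sums and products.

For star, let $A=\hat t$, so that $dA=Ad$. Since $d+\bar d=1$, we have $A^*=(dA)^*\big(\bar dA(dA)^*\big)^*$. Moreover,

$$\bar dA(dA)^*d=\bar dAd(Ad)^*=0.$$

Using $p^*=1+p^*p$ we obtain $A^*d=(dA)^*d$. Symmetrically, $dA^*=d(Ad)^*=(dA)^*d$. On the other hand,

$$\iota t^*\kappa=\iota(t\kappa\iota)^*\kappa=(\iota t\kappa)^*d=(dA)^*d.$$

This proves the claim, and hence $t=\kappa\hat t\iota$.

If $[\![s]\!]=[\![t]\!]$, corresponding entries of $\hat s$ and $\hat t$ have the same series. They are equal in $S$ by Lemma 11, so $s=t$ in $S$. ∎

### III. Proof of Proposition 13

The star-free laws hold because substitution is linear in the top-level combination. Let $p=A+G$ and $q=B+H$, with $G,H$ guarded. For every $r$, the morphism $p^*r$ is the unique solution of $z=A^*(r+Gz)$.

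For (Fix), we have $1+pp^*=(1+AA^*)(1+Gp^*)=p^*$.

For (Uni), the premise $up=qu$ splits into $uA=Bu$ and $uG=Hu$. Hence $up^*=uA^*(1+Gp^*)=B^*(u+Hup^*)$, so $up^*=q^*u$.

For (Sum), the matrix part of $qp^*$ is $BA^*$, and its guarded part is $BA^*Gp^*+Hp^*$. Put $w=(qp^*)^*$ and $z=p^*w$. Then

$$w=(BA^*)^*(1+BA^*Gz+Hz),\qquad z=A^*(w+Gz).$$

Substituting the first equation into the second gives

$$z=A^*(BA^*)^*(1+Gz+Hz)=(A+B)^*\big(1+(G+H)z\big).$$

So $z=(p+q)^*$. ∎

### IV. Proof of Theorem 14

By Proposition 5 and Theorem 7, an interpretation in $\mathbf C$ induces a homomorphism $K\to\bar{\mathbf C}(X,X)$. So presentations over $K$ have denotations in both $\mathbf T$ and $\mathbf C$.

Call a presentation of type $n\to k$ a *system* if it has the form $(\alpha,N,\pi)$, where

$$N=[0,\ f_0\gamma_0,\ \dots,\ f_{m-1}\gamma_{m-1}]\colon k+m\to k+m,\qquad \pi=[1,0]\colon k+m\to k.$$

We allow $m=0$.

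Every presentation can be turned into a system, independently of the interpretation. Indeed, assume $s=\sum_{i<m}\rho_if_i\gamma_i$ by Lemma 10. Let $v$ be the block row $(\beta\ \rho_0\cdots\rho_{m-1})$, and let $w=[0,f_0\gamma_0,\dots,f_{m-1}\gamma_{m-1}]$. Then $s=vw$ and $\beta=v\pi$. By (1), $\alpha s^*\beta=(\alpha v)(wv)^*\pi$, and this is a system.

In $\mathbf T$, (Fix) gives $N^*\pi=[1,z]$, where $z_i=f_i\gamma_i[1,z]$ is a node. All nodes occurring in $\alpha N^*\pi$ are among the $z_i$, so systems denote tuples of rational trees.

Conversely, let $t$ be a tuple of rational trees. Let $Z$ be a finite set of nodes containing those occurring in $t$ and those occurring in members of $Z$. Reading off coefficients gives a system $(\alpha_Z,N_Z,\pi_Z)$. It denotes $t$, since the guarded equation $y=\pi_Z+N_Zy$ has only one solution. By Lemma 10, $\mathfrak F$ is therefore the sub-KiCT of $\mathbf T$ generated by the symbols. This gives uniqueness of the functor.

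For existence, suppose two systems denote the same $t$ in $\mathbf T$. Let $Z$ consist of the nodes $z_i$ of both. For either system, let $h$ be the matrix of the function that fixes the exits and sends index $i$ to $z_i\in Z$. Collecting coefficients shows that $\alpha h=\alpha_Z$, and that $\gamma_ih$ is the coefficient matrix of the arguments of $z_i$.

These are equations between matrices over $K$, so they hold in $\mathbf C$. There we obtain $Nh=hN_Z$ and $h\pi_Z=\pi$. By (Uni),

$$\alpha N^*\pi=\alpha N^*h\,\pi_Z=\alpha h\,N_Z^*\pi_Z=\alpha_ZN_Z^*\pi_Z.$$

Thus the two systems agree in $\mathbf C$, and denotation defines a map $\mathfrak F\to\mathbf C$. It preserves the operations by Lemma 10, and it preserves tame morphisms and tests by construction. ∎

### V. Proof of Lemma 16

The semiring laws hold because $H$ has no zero divisors. Since $W$ is closed under rotation, $LL'$ is divergent iff $L'L$ is. Likewise, $L+L'$ is divergent iff $L$ or $L'L^*$ is. These two facts give (Prod) and (Sum) for non-zero arguments, and the other cases are immediate.

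*Clause 1.* Call a non-empty path with all interior states below $k$ a *$k$-path*. We show by induction that $A^{(k)}_{st}$ in (2) is flagged iff some $k$-path from $s$ to $t$ has a flagged entry, or has in its interior a non-empty closed subpath carrying an element of $W$. This is clear for $k=0$.

For the step, cut a $(k+1)$-path into $k$-paths at its interior visits to $k$. A closed interior subpath avoiding $k$ is interior to one piece. Closed subpaths through $k$ can be rotated to start at $k$, and one carrying an element of $W$ exists iff $A^{(k)}_{kk}$ is divergent. This matches (2).

Finally, a path through a divergent state can be made to traverse the witnessing closed path three times. The middle traversal is then interior, which gives Clause 1.

*Clause 2.* The first components of $UA^*$ and $B^*U$ agree, because (Uni) holds for matrices over a Kleene algebra [11]. Since $UA^l=B^lU$ for all $l$, some $A$-route has a flagged entry iff some $B$-route has one. The flags therefore agree by Clause 1 and the hypothesis. ∎

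### VI. Proof of Theorem 18

*The algebras.* Fix $n\ge3$. Let $\mathcal M$ be the free monoid on a letter $a$ and letters $b_{ij}$, for $i,j<n$. View $b_{ij}$ as an edge from $i$ to $j$. A *cycle* is a non-empty word without $a$ that forms a closed walk; it is *based* at its first vertex. Let $W$ be the set of words that are not cycles.

Let $h_j$ be the endomorphism of $\mathcal M$ that replaces each $b_{ij}$, for every $i$, by $a$. Identify $L$ and $L'$ if $h_j(L)=h_j(L')$ for all $j$. The quotient $H$ embeds in a power of the algebra of languages, so it is a Kleene algebra. We use the following fact.

> $(\ast)$ For $z\in W$ and a set $V$ of fewer than $n$ vertices, there is a $j$ such that $h_j$ maps no cycle based in $V$ to a rotation of a power of $h_j(z)$.

If $z$ is a power of $a$, choose $j\notin V$. A cycle mapped to a power of $a$ has all its edges ending in $j$, so it is based at $j$.

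Otherwise, $z$ contains a letter $b_{kl}$ whose cyclic predecessor $c$ is not an edge ending in $k$. Choose $j\notin\{k,l\}$. A word mapped to a rotation of a positive power of $h_j(z)$ contains $b_{kl}$, cyclically preceded by $c$, by $a$, or by an edge ending in $j$. Such a word is not a cycle. This proves $(\ast)$.

If $L$ is not divergent, all words of $L^+$ are cycles with a common base. By $(\ast)$, every $L'$ identified with $L$ is then non-divergent too. We obtain a flagged semiring $S_n$.

*Small matrices satisfy (Uni).* Let $UA=BU$, where $U$ has fewer than $n$ rows and columns. Suppose that an $A$-route from $s$ to $t$ visits a divergent state, but no $B$-route does. Then there are words $x,y$, a word $z\in W$, and numbers $c\ge0$, $l\ge1$ such that, for every $k$, the word $xz^ky$ is carried by an $A$-route with $c+kl$ steps in $A$.

At each state on a $B$-route, all non-empty closed paths carry cycles with a common base. Let $V$ be the set of these bases, so that $|V|<n$. Choose $j$ by $(\ast)$.

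Since $UA^{c+kl}=B^{c+kl}U$, some $B$-route with at least $k$ steps in $B$ carries a word $w$ with $h_j(w)=h_j(xz^ky)$. Some state is visited at least $k/n$ times. These visits cut $w$ at distinct positions, because cycles are non-empty.

For large $k$ this is impossible if $z$ is empty. Otherwise, two of the cuts lie within the part corresponding to $z^k$ and are congruent modulo $|z|$. The factor between them contradicts $(\ast)$.

The argument with $A$ and $B$ exchanged is the same, so $UA^*=B^*U$ by Lemma 16. In particular $S_n$ is a KiA, since the scalar case of Proposition 5 only uses matrices of size at most $2$.

*$S_n$ is not embeddable.* Regard letters as unflagged elements. Let $B=(b_{ij})$, and let $U$ be the column of $n$ ones. For each $i$ we have $a\le\sum_jb_{ij}$, because $h_j(a)=h_j(b_{ij})$ for every $j$. Thus $Ua\le BU$.

In an embeddable algebra, Proposition 5 would give $Ua^*\le B^*U$. But $a^*$ is flagged, whereas $B$ has no flagged entry and no divergent state.

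*Conclusion.* Suppose a sentence is true in all embeddable algebras and false in every $S_n$. Then it is false in a non-principal ultraproduct $S$ of the $S_n$. For each fixed size, matrix uniformity is a first-order sentence that holds in almost all $S_n$, and hence in $S$. So the matrices over $S$ form a KiC in which all morphisms are tame. Thus $S$ is embeddable, a contradiction. ∎

### VII. Uniformity in the Proof of Theorem 19

Let $UA=BU$, where $U$ has entries $0,1$ and fewer than $n$ rows and columns. We check the hypothesis of Lemma 16(2). Suppose an $A$-route from $s$ to $t$ visits a state $r$ with a closed path of length $l\ge1$ carrying a residue $c\ne0$.

Since $UA^k=B^kU$ for all $k$, a path in $B$ leads from $s$ to a state $i_0$ with $U_{i_0r}=1$. Whenever $U_{i_mr}=1$, the residue $c$ belongs to the first component of $(UA^l)_{i_mr}=(B^lU)_{i_mr}$. So a path of length $l$ in $B$ carrying $c$ leads from $i_m$ to a state $i_{m+1}$ with $U_{i_{m+1}r}=1$.

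As $B$ has fewer than $n$ states, $i_m=i_{m'}$ for some $m,m'$ with $0<m'-m<n$. The resulting closed path carries $(m'-m)c$, which is non-zero because $n$ is prime. So $i_m$ is divergent.

There is an $A$-route from $i_m$ through $r$ to $t$, and hence also a $B$-route from $i_m$ to $t$. Thus $i_m$ lies on a $B$-route from $s$ to $t$. The converse follows by transposition, since the semiring is commutative. ∎
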